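\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newenvironment{demo}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\area}{area}
\newcommand{\Id}{\mathrm{Id}}

\title{An averaging proof of the homological criterion\\ for torus branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A theorem of Monteil says that, when the periodic orbits of a translation surface generate its homology, there is no difference between
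\begin{itemize}
\item covering a flat torus,
\item having the finite blocking property,
\item being purely periodic.
\end{itemize}
We give a short and self-contained proof. The computations with the $J$-invariant are replaced by the mean value of one closed $1$-form.
\end{abstract}

\section*{Introduction}

A {\em translation surface} $\cS$ is a compact connected Riemann surface with a nonzero holomorphic $1$-form $h$ and a finite set $\Sigma$ of {\em singularities}, which contains the zeroes of $h$. Away from $\Sigma$, the primitives of $h$ are charts that differ by translations. A {\em geodesic} is a nonconstant straight segment with no singularity in its interior. We compare three properties of $\cS$.

\begin{description}
\item[Geometry] $\cS$ is a {\em torus branched covering} if some branched covering $\cS\to\R^2/\Lambda$, with $\Lambda$ a lattice, is a translation in the charts.

\item[Illumination] $\cS$ has the {\em finite blocking property} if, for all $O,A\in\cS$, some finite subset of $\cS\setminus\{O,A\}$ intersects every geodesic joining $O$ to $A$.

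\item[Dynamics] $\cS$ is {\em purely periodic} if every directional flow that has a periodic orbit is, at some positive time, equal to the identity almost everywhere.
\end{description}

Monteil showed that each property implies the next \cite{Mo-V,Mo-pp}, and then closed the circle under a homological hypothesis \cite{Mo}. His proof of this last implication uses the $J$-invariant of Kenyon and Smillie \cite{KS}: the surface is cut into parallelograms along two pairs of periodic directions, and the two resulting expressions for $J$ are compared in $\R^2\wedge_\Q\R^2$. Leli\`evre, Monteil and Weiss \cite{LMW} later proved that the first two properties are always equivalent. They rely on the work of Eskin, Mirzakhani, Mohammadi and Wright on orbit closures, and pure periodicity is not among their equivalent conditions.

Write $\cP(\cS)$ for the subgroup of $H_1(\cS,\Z)$ spanned by the periodic orbits, and $\hol$ for the holonomy. After the reminders of section~\ref{s-background}, we prove the two theorems of \cite{Mo} in section~\ref{s-main}:

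\medskip
\noindent{\bf Theorem \ref{th-discrete}.} {\em If $\cS$ is purely periodic, the group $\hol(\cP(\cS))$ is discrete in $\R^2$.}

\medskip
\noindent{\bf Theorem \ref{th-main}.} {\em If $\cP(\cS)=H_1(\cS,\Z)$, each of these conditions implies the other two:
\begin{enumerate}
\item $\cS$ is a torus branched covering;
\item $\cS$ has the finite blocking property;
\item $\cS$ is purely periodic.
\end{enumerate}}

The idea is that a $\Q$-linear function of the holonomy of a periodic orbit can be written as an average over the surface, and that this average is visibly $\R$-linear. Only de Rham's theorem and Fubini's theorem are needed. Averaging a closed form along a flow is Schwartzman's idea \cite{Sch}, and McMullen's Galois flux \cite{McM} is an average of the same kind.

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are only quoted in \cite{Mo}. We prove them in section~\ref{s-blocking}, by shortening Monteil's arguments, so that Theorem~\ref{th-main} depends on none of the papers cited. Section~\ref{s-digression} relates our average to the $J$-invariant.

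\section{Background and tools}\label{s-background}

\subsection{Flows and cylinders}

For $v\in\R^2$, let $\phi_v^t$ be the straight line flow with velocity $v$. Outside a null set it is defined for all $t$, and it preserves the area measure $\mu$, which we normalize by $\mu(\cS)=1$.

If $\Sigma$ is empty, $\cS$ is a flat torus. Otherwise, the periodic orbits in a given direction fill finitely many disjoint open {\em cylinders} $\R/w\Z\times(0,H)$, of {\em perimeter} $w$ and {\em height} $H$. The sides of a cylinder are made of {\em saddle connections}, that is, geodesics with both ends in $\Sigma$.

\subsection{Holonomy}

The {\em holonomy} of a path $\gamma$ is $\hol(\gamma)=\int_\gamma h\in\mathbb C=\R^2$. It defines a homomorphism $\hol:H_1(\cS,\Z)\to\R^2$. An orbit of $\phi_v$ followed for one unit of time has holonomy $v$.

\section{From pure periodicity to a torus branched covering}\label{s-main}

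\begin{lem}\label{lem-average}
For every $\Q$-linear map $f:\R^2\to\R$, there is an $\R$-linear map $\ell:\R^2\to\R$ such that $f(v)=\ell(v)$ whenever $\phi_v^1=\Id$ almost everywhere.
\end{lem}

\begin{demo}
By de Rham's theorem, there is a smooth closed $1$-form $\alpha$ on $\cS$ with $\int_\gamma\alpha=f(\hol(\gamma))$ for every closed curve $\gamma$. As $\alpha$ is exact near $\Sigma$, we may subtract an exact form and assume that it vanishes there. Set
$$\ell(v)=\int_\cS\alpha_q(v)\,d\mu(q),$$
which is $\R$-linear in $v$. If $\phi_v^1=\Id$ almost everywhere, then for almost every $q$ the path $(\phi_v^t(q))_{0\leq t\leq1}$ is a closed curve of holonomy $v$, so that
$$f(v)=\int_0^1\alpha_{\phi_v^t(q)}(v)\,dt.$$
Integrate with respect to $q$. The integrand is bounded and $\phi_v^t$ preserves $\mu$, so we get $f(v)=\ell(v)$.
\end{demo}

\begin{thm}\label{th-discrete}
If $\cS$ is purely periodic, the group $\hol(\cP(\cS))$ is discrete in $\R^2$.
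\end{thm}

\begin{demo}
This group is finitely generated and torsion free, so it has a $\Z$-basis $e_1,\dots,e_k$. We show that the $e_i$ are independent over $\R$. Suppose that $\sum c_ie_i=0$ with $c_i\in\R$. Since the $e_i$ are independent over $\Q$, there is a $\Q$-linear map $f$ with $f(e_i)=c_i$ for all $i$. Let $\ell$ be given by Lemma~\ref{lem-average}.

Let $v$ be the holonomy of a periodic orbit, run once. By pure periodicity, $\phi_v^n=\Id$ almost everywhere for some real $n>0$. The nearby orbits of $\phi_v$ have least period $1$ and cover a positive area, so $n$ is an integer. Thus $f(nv)=\ell(nv)$ gives $f(v)=\ell(v)$. It follows that $f=\ell$ on $\hol(\cP(\cS))$, and
$$\sum c_i^2=\sum c_i\,\ell(e_i)=\ell\Big(\sum c_ie_i\Big)=0.$$
So every $c_i$ is zero.
\end{demo}

Every translation surface has periodic orbits in a dense set of directions \cite{Masur}, so this discrete group spans $\R^2$ and is a lattice, as stated in \cite{Mo}. We will only use discreteness.

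\begin{thm}\label{th-main}
If $\cP(\cS)=H_1(\cS,\Z)$, each of these conditions implies the other two:
\begin{enumerate}
\item $\cS$ is a torus branched covering;
\item $\cS$ has the finite blocking property;
\item $\cS$ is purely periodic.
\end{enumerate}
\end{thm}

\begin{demo}
Assume (3). By Theorem~\ref{th-discrete}, $\hol(H_1(\cS,\Z))$ is discrete, hence contained in a lattice $\Lambda$. Given a base point $q_0$, the formula $\pi(q)=\int_{q_0}^qh \bmod\Lambda$ therefore defines a holomorphic map $\pi:\cS\to\mathbb C/\Lambda$ with $\pi^*dz=h$. It is nonconstant, hence a branched covering, and it is a translation in the charts. This proves (1).

The implications $(1)\Rightarrow(2)$ and $(2)\Rightarrow(3)$ are Propositions~\ref{prop-12} and~\ref{prop-23} below.
\end{demo}

\section{Where does finite blocking fit in?}\label{s-blocking}

No hypothesis on the homology is made in this section.

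\subsection{It holds on torus branched coverings}

This is the classical midpoint argument, which goes back to a problem of Fomin (see \cite{Mo-V}).

\begin{prop}\label{prop-12}
If $\cS$ is a torus branched covering, it has the finite blocking property.
\end{prop}

\begin{demo}
Let $\pi:\cS\to\R^2/\Lambda$ be the covering. Any geodesic from $O$ to $A$ contains a geodesic from $O$ to $A$ whose interior avoids $O$ and $A$. The midpoint $B$ of the latter lies in $\cS\setminus\{O,A\}$ and satisfies $2\pi(B)=\pi(O)+\pi(A)$. This leaves four possibilities for $\pi(B)$, hence finitely many for $B$.
\end{demo}

\subsection{It forces pure periodicity}

The families of geodesics in Steps 1 and 3 below are Monteil's (\cite[Proposition 9]{Mo-pp} and \cite[Lemma 1]{Mo-V}). We obtain the first one by the standard device of pushing a saddle connection until it meets a singularity, which avoids his case analysis of maximal rectangles. We also replace his limit computations by counting.

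Call $dx/dy$ the {\em drift} of a nonhorizontal geodesic. Suppose that two geodesics, of drifts $s$ and $s'$, start at the same point of a horizontal cylinder of perimeter $w$, and that both pass through a point $B$ before leaving the cylinder. If $y$ is the vertical distance from the starting point to $B$, then
\begin{equation}\label{eq-drift}
(s-s')\,y\in w\Z.
\end{equation}

\begin{prop}\label{prop-23}
If $\cS$ has the finite blocking property, it is purely periodic.
\end{prop}

\begin{demo}
A flat torus is purely periodic, so we assume $\Sigma\neq\emptyset$. Let $\cC$ be a cylinder, and let $\sigma$ be a saddle connection on one of its sides, with its endpoints removed. We show that across $\sigma$ lies a parallel cylinder whose perimeter is commensurable with that of $\cC$.

Rotate and rescale so that $\cC$ is horizontal, has perimeter $1$, and lies below $\sigma$. Unroll $\cC$ onto $\R\times(-H,0)$, with $\sigma=(-r,r)\times\{0\}$, and let $p=(0,0)$.

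\medskip
\noindent{\bf Step 1:} {\em There is $\eta>0$ such that no geodesic going up from $p$ reaches a singularity after a rise smaller than $\eta$.}

Suppose not, and take a direction in which $p$ reaches a singularity after a rise smaller than $H$. Push $\sigma$ in that direction until it first meets a singularity $A$, say at $(x,\varepsilon)$. (There is such a first time, with $\varepsilon>0$, because only finitely many orbits in that direction end at a singularity.) The parallelogram swept before that time is embedded, since an orbit must climb the whole of $\cC$ to come back to $\sigma$. As $\Sigma$ is finite, one and the same $A$ occurs with arbitrarily small values of $\varepsilon$. Let $d=H/2$ and $O=(0,-d)$, and take $N$ points that block $O$ from $A$.

For $k\in\Z$, the segment from $(k,-d)$ to $(x,\varepsilon)$ has drift $(x-k)/(d+\varepsilon)$, and crosses the horizontal axis at abscissa $(\varepsilon k+xd)/(d+\varepsilon)$. When $\varepsilon$ is small, the crossing is in $\sigma$ for $2N+1$ consecutive values of $k$, and these segments give geodesics from $O$ to $A$. Their parts in the parallelogram are disjoint, so at least $N+1$ of them are blocked before reaching $\sigma$. Two of these are blocked there by the same point, at some height $y\in(0,d)$ above $O$. By \eqref{eq-drift},
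$$\frac{jy}{d+\varepsilon}=m\qquad\text{for some integers } 1\leq m<j\leq2N.$$
There are finitely many possibilities for $(y,j,m)$, hence for $\varepsilon$. This is a contradiction.

\medskip
\noindent{\bf Step 2:} {\em There is a horizontal cylinder $\cC'$ just above $\sigma$.}

For $z\in\R\times(0,\eta)$, let $E(z)\in\cS\setminus\Sigma$ be the end of the geodesic of holonomy $z$ starting at $p$. The map $E$ is a local translation, and it is not injective because $\cS$ has finite area. So there is a vector $u=(u_1,u_2)\neq0$, with $0\leq u_2<\eta$, such that $E(z+u)=E(z)$ at one point of $\R\times(0,\eta-u_2)$, and hence on all of this connected set.

If $u_2>0$, letting $z\to0$ gives $E(u)=p$. The horizontal orbit of $p$ is then $E(\R\times\{u_2\})$ and meets no singularity, although $p\in\sigma$. So $u$ is horizontal. The image of $E$ is thus a connected union of horizontal periodic orbits, and $\cC'$ is the cylinder that contains it.

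\medskip
\noindent{\bf Step 3:} {\em The perimeter $w$ of $\cC'$ is rational.}

Suppose not; in particular $\cC'\neq\cC$. Unroll $\cC'$ above $\sigma$. Now take $d>0$ smaller than both heights, $O=(0,-d)$ and $A=(0,d)$. Infinitely many pairs $(k,l)\in\Z^2$ satisfy
\begin{equation}\label{eq-strip}
|k+lw|<2r.
\end{equation}
For each of them, the segment from $(k,-d)$ to $(lw,d)$ crosses $\sigma$ at abscissa $(k+lw)/2$, and gives a geodesic from $O$ to $A$ of drift $(lw-k)/(2d)$.

A point of $\sigma$ lies on at most one of these geodesics. For those through a given point of $(\cC\cup\cC')\setminus\{O,A\}$, the numbers $lw-k$ lie in one coset of a cyclic subgroup of $\R$, by \eqref{eq-drift} applied from $O$ or from $A$. As $(k,l)\mapsto lw-k$ is injective, the pairs $(k,l)$ lie in one coset of a cyclic subgroup of $\Z^2$. As $(k,l)\mapsto k+lw$ is injective too, only finitely many elements of this coset satisfy \eqref{eq-strip}. Hence no finite set blocks $O$ from $A$, a contradiction.

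\medskip
To finish, let $U$ be the union of the closures of the horizontal cylinders of rational perimeter. It is closed and contains $\cC$. The three steps apply to every saddle connection on either side of these cylinders, so $U\setminus\Sigma$ is open. Since $\cS\setminus\Sigma$ is connected, $U=\cS$. If $T>0$ is a common multiple of the perimeters, then $\phi_{(1,0)}^T=\Id$ almost everywhere.
\end{demo}

\section{Digression: What is left of the $J$-invariant}\label{s-digression}

Let $\Omega=dx\wedge dy$. The linear form of Lemma~\ref{lem-average} satisfies
$$\area(\cS)\,\ell(v)=\int_\cS\alpha\wedge\iota_v\Omega,$$
so it is a cup product of $f\circ\hol$ with a combination of $dx$ and $dy$. Calta and Smillie \cite[Section 2]{CS} call the classes $f\circ\hol$ {\em holonomic}, and show that $J$ computes the cup product of any two of them. Our proof thus uses only a part of the information carried by $J$. For that part, linearity over $\R$ can be read off an integral, and no decomposition of the surface has to be chosen.

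\section*{Conclusion}

The three implications of Theorem~\ref{th-main} come from
\begin{itemize}
\item a midpoint, for $(1)\Rightarrow(2)$,
\item the pigeonhole principle near the side of a cylinder, for $(2)\Rightarrow(3)$,
\item the mean value of a closed form, for $(3)\Rightarrow(1)$.
\end{itemize}
The homological hypothesis is used once, to pass from $\hol(\cP(\cS))$ to $\hol(H_1(\cS,\Z))$. Our argument does not decide whether it can be dropped, a question raised in \cite{Mo-pp}.

\end{document}
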